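\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\gl}[1]{\mathbin{\#_{#1}}}

\begin{document}

\title[Associative Gluing]{Associative Gluing for All Morse-Smale Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

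\begin{abstract}
We prove that the gluing of trajectories can be made associative for every Morse-Smale gradient flow on a Hilbert-Riemannian manifold. The metric is arbitrary, and neither completeness, Condition (C) nor finiteness of the indices is assumed. The spaces of broken trajectories carry canonical structures of manifolds with faces which induce the natural smooth structure on each stratum, and the gluing parameter ranges over one interval for all critical points.

The smooth structures also exist for Morse-Bott functions, where associativity can fail.
\end{abstract}
\maketitle

\section{Introduction}
Since the work of Floer \cite{floer}, the gluing of broken trajectories has been a basic tool of Morse theory. It turns two consecutive trajectories $\gamma_1$ and $\gamma_2$ of a negative gradient flow into a family $\gamma_1\gl{\lambda}\gamma_2$, which is unbroken for $\lambda>0$. The constructions of Cohen, Jones and Segal \cite{CJS} require in addition that
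\begin{equation}\label{assoc}
(\gamma_1\gl{\lambda}\gamma_2)\gl{\mu}\gamma_3=\gamma_1\gl{\lambda}(\gamma_2\gl{\mu}\gamma_3).
\end{equation}

Qin \cite{qin} showed that (\ref{assoc}) can be arranged whenever the spaces of broken trajectories are compact finite dimensional manifolds with faces, compatibly with concatenation. Such structures had been built for \emph{locally trivial} metrics, those which are Euclidean in a Morse chart at each critical point \cite{latour,BH,qin1}. He deduced associativity in two cases. In the first, the Hilbert manifold is complete, the function satisfies Condition (C) and has finite indices, and the metric is locally trivial. In the second, the manifold is closed and the metric is arbitrary, but the smooth structures are transported from another flow by a topological equivalence \cite{qin2}. They may then differ from the natural ones even on the spaces of unbroken trajectories. Wehrheim \cite{wehrheim} constructed explicit associative gluing maps for locally trivial metrics on closed manifolds, and also treated general metrics by conjugacy. Zhou \cite{zhou} constructed smooth structures for Morse-Bott functions with a standard metric near the critical set.

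The restriction on the metric has a reason. Those smooth structures come from evaluation at regular level sets, and for a general metric the image of this evaluation need not be a $C^1$ submanifold \cite[Example 3.1]{qin1}.

In this paper we remove every hypothesis except transversality. The following is a short form of Theorems \ref{thm_smooth} and \ref{thm_gluing}.

\begin{bigthm}\label{thm_A}
Let $f$ be a Morse function on a Hilbert-Riemannian manifold, and let $-\nabla f$ satisfy the Morse-Smale condition. Then the spaces of broken trajectories are canonically manifolds with faces, with the natural smooth structure on every stratum. There is a gluing rule which satisfies (\ref{assoc}) for all consecutive trajectories, broken or not, and all $\lambda,\mu\in[0,1)$.
\end{bigthm}

In this generality the spaces of broken trajectories may be noncompact and infinite dimensional. There may also be arbitrarily long chains between two given critical points, so that the induction on chain length used in \cite{qin} is not available. We therefore need a stronger form of the abstract result \cite[Theorem 4.4]{qin}. It is given by Theorems \ref{thm_collar} and \ref{thm_unique}, which say informally:

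\begin{bigthm}\label{thm_B}
A countable system of Hilbert manifolds with faces, whose faces are the products of members of the system, has an associative gluing rule with parameter in $[0,1)$. No compactness is needed. The proper rules (Definition \ref{def_collar}) are unique up to homotopy and higher homotopies.
\end{bigthm}

Several ideas are borrowed. Our corner coordinate is the reciprocal of the time spent near a critical point. That exponential decay makes this coordinate smooth is due, for pseudoholomorphic curves, to Fukaya, Oh, Ohta and Ono \cite{FOOO1,FOOO2} and to Large \cite{large}; see \cite[Theorem 8.5]{PS1}. For closed manifolds, Theorem \ref{thm_smooth} is the Morse theoretic counterpart of their results. Our estimates come from the boundary value problem of Shilnikov \cite{shilnikov,deng}, in coordinates of the kind introduced by Fenichel \cite{fenichel}; a related local problem is used in \cite{KM}. We prove the estimates in the form needed in infinite dimensions. For compact finite dimensional systems, compatible collars also appear in \cite[Lemma 3.18]{PS1}, and their uniqueness up to contractible choice in \cite[Section 6.5]{PS2}.

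Sections \ref{sec_moduli} and \ref{sec_main} contain the definitions and the results in Morse theory, and Section \ref{sec_general} states the abstract theorems. The smooth structures are constructed in Sections \ref{sec_passage} and \ref{sec_smooth}, and the gluing in Sections \ref{sec_faces} and \ref{sec_collar}. As a byproduct, Section \ref{sec_byproduct} shows that Morse-Bott moduli spaces on a closed manifold have analytic corners in the sense of Joyce \cite{joyce}.

\section{Moduli Spaces}\label{sec_moduli}
Manifolds are metrizable and modelled on real Hilbert spaces, which need not be separable and may vary with the component. A manifold with corners has charts onto open subsets of $E\times[0,\infty)^k$, with $E$ a Hilbert space. A map is smooth if, in charts, it is locally the restriction of a smooth map on an open subset of $E\times\R^k$. These manifolds have smooth partitions of unity, because Hilbert spaces do \cite{torunczyk}.

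The \emph{depth} of a point is the number of its last $k$ coordinates which vanish, and the points of depth $j$ form the $j$-stratum. In a \emph{manifold with faces}, each point of depth $j$ lies in the closures of $j$ different components of the $1$-stratum \cite{janich}. An \emph{open embedding} is a diffeomorphism onto an open subset.

Let $M$ be a Hilbert-Riemannian manifold, $f$ a smooth function on $M$, and $\phi_t$ the local flow of $X=-\nabla f$.

\begin{definition}
The function $f$ is \emph{Morse-Bott} if its critical set is a submanifold and, at each critical point, the Hessian is invertible on the orthogonal complement of the tangent space of this submanifold. The components of the critical set are the \emph{critical manifolds}. If they are points, $f$ is \emph{Morse}.
\end{definition}

For a critical manifold $S$, let $\mathcal D(S)$ and $\mathcal A(S)$ consist of the points whose orbits converge to a point of $S$ as $t\to-\infty$ and $t\to+\infty$ respectively. They are injectively immersed submanifolds, and the limit maps to $S$ are smooth. Their local equations are recalled in Section \ref{sec_passage}. For $S\ne S'$, the space of \emph{trajectories} from $S$ to $S'$ is
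\[
\cM(S,S')=(\mathcal D(S)\cap\mathcal A(S'))/\R .
\]
The two limits define maps $\ev_-$ to $S$ and $\ev_+$ to $S'$.

\begin{definition}\label{def_trans}
We say that $X$ satisfies \emph{transversality} if the following hold.

(T1). $\mathcal D(S)$ and $\mathcal A(S')$ are transverse for all $S\neq S'$. Thus $\cM(S,S')$ has a natural smooth structure.

(T2). For every sequence $I=(S_0,\dots,S_{k+1})$, the map
\[
\prod_{i=0}^k\cM(S_i,S_{i+1})\to\prod_{i=1}^kS_i\times S_i,\qquad
(\gamma_i)_i\mapsto(\ev_+\gamma_{i-1},\ev_-\gamma_i)_i,
\]
is transverse to the product of the diagonals.
\end{definition}

For a Morse function (T2) is empty, and transversality is the Morse-Smale condition. In general, (T2) holds if all the maps $\ev_-$ are submersions, as in \cite{AB}. For the genericity of (T1) and (T2) on closed manifolds, which we shall not use, see \cite[Section 8]{zhou}.

Let $\cM_I$ be the preimage of the product of the diagonals, with its natural smooth structure, and put $|I|=k$. The space of \emph{broken trajectories} is
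\[
\oM(S,S')=\bigsqcup_I\cM_I ,
\]
where $I$ runs over the sequences from $S$ to $S'$. The function $f$ maps the closure of the image of $\Gamma\in\oM(S,S')$ homeomorphically onto $[f(S'),f(S)]$. We identify $\Gamma$ with the inverse path, write $e_a(\Gamma)=\Gamma(a)$, and give $\oM(S,S')$ the topology of uniform convergence. Since $f(\Gamma(a))=a$, we have $\Gamma_n\to\Gamma$ if and only if each neighborhood of the image of $\Gamma$ contains the image of $\Gamma_n$ for large $n$.

If $M$ is closed, this is the usual compactification of $\cM(S,S')$ (see \cite{AB}). The same is true if $M$ is complete and $f$ is Morse with Condition (C) and finite indices \cite[Theorems 3.1 and 3.2]{qin1}. In general it need not be compact.

\section{Main Theorems}\label{sec_main}
Let $\Gamma=(\gamma_0,\dots,\gamma_k)\in\cM_I$. \emph{Marking levels} for $\Gamma$ are numbers $a_0>\dots>a_k$ such that $\Gamma(a_i)$ is a noncritical point on $\gamma_i$. For $\Gamma'$ near $\Gamma$, let $\tau_i(\Gamma')\in(0,\infty]$ be the flow time from $\Gamma'(a_{i-1})$ to $\Gamma'(a_i)$. It is infinite exactly when $\Gamma'$ breaks between these points.

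\begin{theorem}\label{thm_smooth}
Suppose $f$ is Morse-Bott and $X$ satisfies transversality. Then $\oM(S,S')$ has a unique structure of smooth manifold with corners such that, for every $\Gamma$ and all marking levels for $\Gamma$, the map
\begin{equation}\label{embedding}
(e_{a_0},\dots,e_{a_k},1/\tau_1,\dots,1/\tau_k)
\end{equation}
is a smooth embedding of a neighborhood of $\Gamma$ in $M^{k+1}\times[0,\infty)^k$. It has the following properties.

(1). It is a manifold with faces. Its $k$-stratum is $\bigsqcup_{|I|=k}\cM_I$, with the natural smooth structure.

(2). The maps $\ev_\pm$ are smooth, and $e_a$ is smooth on the open set where its value is not a critical point.

(3). For each critical manifold $U$, the fiber product $\oM(S,U)\times_U\oM(U,S')$ is a manifold with corners. Concatenation maps it diffeomorphically onto the closed face $F_U$ of all trajectories which break at $U$.
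\end{theorem}

Now let $f$ be Morse. For distinct critical points, write $p\succ q$ if $\cM(p,q)\neq\emptyset$. We denote concatenation by a dot.

\begin{definition}\label{def_rule}
A \emph{gluing rule of length $\ell$} consists of open embeddings
\[
\oM(p,r)\times\oM(r,q)\times[0,\ell)\to\oM(p,q),\qquad(\gamma_1,\gamma_2,\lambda)\mapsto\gamma_1\gl\lambda\gamma_2,
\]
for all $p\succ r\succ q$, such that $\gamma_1\gl0\gamma_2=\gamma_1\cdot\gamma_2$. It is \emph{associative} if (\ref{assoc}) holds for all consecutive $\gamma_1,\gamma_2,\gamma_3$, broken or not, and all $\lambda,\mu\in[0,\ell)$.
\end{definition}

\begin{theorem}\label{thm_gluing}
Suppose $f$ is Morse and $X$ satisfies transversality. Then, for the smooth structures of Theorem \ref{thm_smooth}, there is an associative gluing rule of length $1$.
\end{theorem}

\begin{remark}\label{rem_GI}
An associative rule defines open embeddings
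\[
G_I:\cM_I\times[0,1)^k\to\oM(p,q),\qquad G_I(\gamma,\Lambda)=\gamma_0\gl{\lambda_1}\gamma_1\cdots\gl{\lambda_k}\gamma_k ,
\]
which may be computed with any bracketing. By Lemma \ref{lem_break}(1), $G_I(\gamma,\Lambda)$ breaks exactly at the points for which $\lambda_i=0$. Bracketing along a subsequence of $I$ gives the first compatibility of \cite[Theorem 3.2]{qin}, and setting $\lambda_i=0$ gives the second. So that theorem holds here with $\epsilon_I=1$ for all $I$. Unlike the smooth structure, our rule depends on choices, and its parameter is not a transition time as in \cite{wehrheim}.
\end{remark}

Theorem \ref{thm_gluing} does not extend to Morse-Bott functions.

\begin{example}
On a torus $Z$, take a Morse-Bott function $f_0$ whose critical set consists of a maximum $p$, a saddle $r$ and a circle $C$ of minima. (Join the two boundary circles of a neighborhood of $C$ by a pair of pants, and cap it with a disk.) Put $f=f_0+\cos\vartheta$ on $Z\times S^1$, with a product metric. Condition (T1) holds on each factor, hence on the product. The only critical manifold of positive dimension from which trajectories start is $C\times\{0\}$. There $\ev_-$ is a double covering, so (T2) holds.

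Take trajectories $\gamma_1$ from $(p,0)$ to $(r,0)$, $\gamma_2$ from $(r,0)$ to $C\times\{0\}$, and $\gamma_3$ from $\ev_+\gamma_2$ to $C\times\{\pi\}$. All trajectories ending on $C\times\{0\}$ lie in $Z\times\{0\}$, and only two of them end at $\ev_+\gamma_2$. Since $\lambda\mapsto\gamma_1\gl\lambda\gamma_2$ is injective, $\gamma_1\gl\lambda\gamma_2$ and $\gamma_3$ are not consecutive for any small $\lambda>0$. Thus no gluing rule satisfies (\ref{assoc}), even with $\mu=0$.
\end{example}

\section{Generalization}\label{sec_general}
The construction of the gluing rule uses only the following structure. Recall that an \emph{antichain} in a partially ordered set is a subset whose distinct elements are incomparable.

\begin{assumption}\label{assumption}
The partially ordered set $\Omega$ is a disjoint union of antichains $A_1,A_2,\dots$. For $p\succ q$, a manifold with corners $N(p,q)$ is given. For $p\succ r\succ q$, there is a product $(x,y)\mapsto x\cdot y$ which maps $N(p,r)\times N(r,q)$ diffeomorphically onto a subset $F_r$ of $N(p,q)$. The products are associative, and the following hold.

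(1). Each point of $N(p,q)$ is the origin of a chart in $E\times[0,\infty)^k$ whose $k$ boundary hyperplanes are the traces of $k$ different sets $F_r$, and which meets no other $F_r$.

(2). If $r$ and $s$ are incomparable, then $F_r\cap F_s=\emptyset$. If $r\succ s$, then $F_r\cap F_s=N(p,r)\cdot N(r,s)\cdot N(s,q)$.
\end{assumption}

When $\Omega$ is countable, we take each $A_n$ to have at most one element. In this way the systems of \cite[Assumption 4.1]{qin} become the compact finite dimensional examples. Definition \ref{def_rule} makes sense under Assumption \ref{assumption}.

Let $N$ be the disjoint union of all $N(p,q)$. A \emph{pair of rank $n$} is an element $(x,y)$ of some $N(p,r)\times N(r,q)$ with $r\in A_n$. Let $F_n\subseteq N$ be the set of products of such pairs. By (1) and (2), it is a locally finite disjoint union of closed faces.

\begin{definition}\label{def_collar}
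A \emph{collar of rank $n$ and length $\ell$} is an open embedding $F_n\times[0,\ell)\to N$, written $(x\cdot y,\lambda)\mapsto x\gl\lambda y$, such that $x\gl0y=x\cdot y$ and the following hold.

(C1). The image of $F_n\times[0,\ell']$ is closed for every $\ell'<\ell$.

(C2). $(a\cdot x)\gl\lambda y=a\cdot(x\gl\lambda y)$ and $x\gl\lambda(y\cdot b)=(x\gl\lambda y)\cdot b$.

Denote its image by $K_n$. Collars of ranks $m\neq n$ \emph{commute} if
\[
(x\gl\lambda y)\gl\mu z=x\gl\lambda(y\gl\mu z)
\]
whenever $(x,y)$ and $(y,z)$ have ranks $m$ and $n$ in either order, and every point of $K_m\cap K_n$ has this form. A \emph{proper gluing rule} is a system of pairwise commuting collars of the same length, one for each rank.
\end{definition}

Since comparable elements have different ranks, a proper gluing rule is associative. Commuting collars still commute after they are shortened to a common length.

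\begin{theorem}\label{thm_collar}
Under Assumption \ref{assumption}, there is a proper gluing rule of length $1$.
\end{theorem}

A \emph{family} of proper gluing rules over a compact manifold $Y$, possibly with boundary, consists of one rule for each point of $Y$, such that the resulting maps $F_n\times[0,\ell)\times Y\to N\times Y$ are open embeddings satisfying (C1).

\begin{theorem}\label{thm_unique}
Under Assumption \ref{assumption}, suppose a family of proper gluing rules of length greater than $1$ is given over $\partial Y$. Then its restriction to length $1$ extends to a family over $Y$.
\end{theorem}

Taking $Y=[0,1]$ joins any two proper rules, once shortened, by a path. Taking disks gives the higher homotopies.

\section{Passage near a Critical Point}\label{sec_passage}
Let $f$ be Morse-Bott and fix a critical point. Split its tangent space as $E^s\oplus E^u\oplus E^0$ according to the spectrum of the Hessian. Choose a chart $z=(x,y,c)$ centered at the point, with values in this space and with differential the identity, in which the critical set is $\{x=y=0\}$. Then $L=DX(0)=\operatorname{diag}(P_0,Q_0,0)$, where $P_0$ and $Q_0$ are self-adjoint and
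\[
P_0\le-2\delta,\qquad Q_0\ge2\delta
\]
for some $\delta>0$.

\begin{lemma}\label{lem_normal}
The chart can be chosen so that the flow is given by
\begin{equation}\label{normal}
\dot x=P(z)x,\qquad\dot y=Q(z)y,\qquad\dot c=R(z)(x,y).
\end{equation}
Here $P,Q,R$ are smooth, $P(z)$ and $Q(z)$ are linear, $R(z)$ is bilinear, $P(0)=P_0$ and $Q(0)=Q_0$.
\end{lemma}
\begin{proof}
For $c\in E^0$, write $X(c+v)=Lv+H(c,v)v$, where $H$ is smooth and $H(0,0)=0$. A curve $c+e^{-\delta t}\omega(t)$, $t\ge0$, is an orbit if and only if
\[
\dot\omega-(L+\delta)\omega=H(c,e^{-\delta t}\omega)\omega .
\]
The operator $L+\delta$ is hyperbolic with stable space $E^s$. So the left side, together with the $E^s$-component of $\omega(0)$, defines an isomorphism $C^1_b\to C^0_b\times E^s$, where the subscript denotes bounded curves on $[0,\infty)$. The right side is a smooth function of $(c,\omega)$, because $\omega\mapsto e^{-\delta t}\omega$ is a bounded linear map into the continuous curves on the compact interval $[0,\infty]$. Its derivative at $(0,0)$ vanishes.

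By the implicit function theorem, for small $(x,c)$ there is a unique small solution $\omega$ such that $\omega(0)$ has $E^s$-component $x$. Put $\sigma^s(x,c)=c+\omega(0)$. This map is smooth, $\sigma^s(0,c)=c$, and $D\sigma^s(0)$ is the inclusion. Uniqueness, applied to time shifts, shows that $X$ is tangent to each disk $\sigma^s(\cdot,c)$. Reversing time gives $\sigma^u(y,c)$ in the same way.

Take new coordinates by means of the local diffeomorphism
\[
(x,y,c)\mapsto\sigma^s(x,c)+\sigma^u(y,c)-c .
\]
In them, $\dot y$ and $\dot c$ vanish on $\{y=0\}$, while $\dot x$ and $\dot c$ vanish on $\{x=0\}$. Taylor's formula gives (\ref{normal}).
\end{proof}

Let $B=\{|x|,|y|,|c|<2\rho\}$. We choose $\rho$ so small that, on the closure of $B$, the maps $P,Q,R$ and their first derivatives are bounded and $\|P-P_0\|,\|Q-Q_0\|\le\delta$. We call $B$ a \emph{box}. Differentiating $|x|^2$ and $|y|^2$, we see that every orbit segment $z:[0,T]\to B$ satisfies
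\begin{equation}\label{decay}
|x(t)|\le e^{-\delta t}|x(0)|,\qquad|y(t)|\le e^{-\delta(T-t)}|y(T)| .
\end{equation}
Hence a forward orbit stays in $B$ if and only if it lies in $\{y=0\}$, and it then converges to $(0,0,c)$. Likewise the backward orbits which stay in $B$ are those in $\{x=0\}$. Transported by the flow, these are the local equations of the ascending and descending manifolds, and $c$ gives the limit maps.

For $\zeta=(\xi,\eta,c)$ with $|\xi|,|\eta|,|c|<\rho$, let $Z(\infty,\zeta)$ be the compact set formed by $(0,0,c)$, the forward orbit of $(\xi,0,c)$ and the backward orbit of $(0,\eta,c)$.

\begin{lemma}\label{lem_passage}
Let $\rho$ be small enough. For all $T>0$ and $\zeta$ as above, there is a unique orbit segment $z:[0,T]\to B$ with $x(0)=\xi$, $y(T)=\eta$ and $c(0)=c$. Denote its image by $Z(T,\zeta)$, and put
\[
\Delta(T,\zeta)=(\Delta^x,\Delta^y,\Delta^c)=(x(T),\,y(0),\,c(T)-c).
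\]
Then $\Delta$ is smooth, and the following hold for each $\zeta_0$.

(1). Each neighborhood of $Z(\infty,\zeta_0)$ contains $Z(T,\zeta)$ for all $\zeta$ near $\zeta_0$ and all large $T\le\infty$.

(2). For each $m$ there are $C$, $T_0$ and a neighborhood of $\zeta_0$ on which $\Delta$ and its derivatives in $(T,\zeta)$ of order at most $m$ are bounded by $Ce^{-\delta T/2}$ for $T\ge T_0$.
\end{lemma}
\begin{proof}
Write $z(t)=(e^{-\delta t}u(t),e^{-\delta(T-t)}v(t),w(t))$. The boundary value problem becomes
\begin{align*}
u(t)&=e^{(P_0+\delta)t}\xi+\int_0^te^{(P_0+\delta)(t-s)}\bigl(P(z(s))-P_0\bigr)u(s)\,ds,\\
v(t)&=e^{(Q_0-\delta)(t-T)}\eta-\int_t^Te^{(Q_0-\delta)(t-s)}\bigl(Q(z(s))-Q_0\bigr)v(s)\,ds,\\
w(t)&=c+e^{-\delta T}\int_0^TR(z(s))(u(s),v(s))\,1_{[0,t]}(s)\,ds .
\end{align*}
Use the maximum of the supremum norms of $u,v,w$, and let $\mathcal K(u,v,w)$ denote the three integral terms. The two operator kernels have norm at most $e^{-\delta|t-s|}$, and $Te^{-\delta T}\le1/\delta$. Hence $\|D\mathcal K\|=O(\rho)$ on the closed ball of radius $2\rho$, uniformly in $T$. Choose $\rho$ so that $\|D\mathcal K\|\le\frac12$.

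Since $\mathcal K(0)=0$ and the remaining terms have norm less than $\rho$, there is a unique fixed point in this ball, and it lies in the interior. By (\ref{decay}), every solution in $B$ gives a point of the ball. This proves existence and uniqueness. Smoothness follows from the implicit function theorem after rescaling $[0,T]$ to $[0,1]$.

As $(T,\zeta)\to(\infty,\zeta_0)$, the function $w$ tends uniformly to $c_0$, and the ends of the segment tend to $(\xi_0,0,c_0)$ and $(0,\eta_0,c_0)$. For large $t_0$, (\ref{decay}) keeps $z([t_0,T-t_0])$ near $(0,0,c_0)$. The two remaining pieces are controlled by the continuity of the flow. The same argument applies when $T=\infty$. This proves (1).

Fix $m$. The derivatives of $P,Q,R$ of order at most $m$ need not be bounded on $B$ when $M$ is infinite dimensional. They are, however, bounded on a neighborhood of the compact set $Z(\infty,\zeta_0)$. By (1), the derivatives of $\mathcal K$ of order at most $m$ at the fixed point are therefore bounded, uniformly for $\zeta$ near $\zeta_0$ and $T$ large. Differentiate the fixed point equation and use $\|(1-D\mathcal K)^{-1}\|\le2$. By induction on the order, the $\zeta$-derivatives of $(u,v,w)$ of order at most $m$ are uniformly bounded. Since
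\[
\Delta=e^{-\delta T}\Bigl(u(T),\,v(0),\,\int_0^TR(z)(u,v)\,ds\Bigr),
\]
the corresponding derivatives of $\Delta$ are $O((1+T)e^{-\delta T})$.

It remains to treat the derivatives in $T$. If we prolong the segment by a small time $s$, uniqueness gives
\[
\Delta(T+s,\xi,y(T+s),c)=(x(T+s),\,y(0),\,c(T+s)-c).
\]
Differentiate at $s=0$. With $z_T=(\Delta^x,\eta,c+\Delta^c)$, we get
\[
\partial_T\Delta=-D_\eta\Delta\cdot Q(z_T)\eta+\bigl(P(z_T)\Delta^x,\,0,\,R(z_T)(\Delta^x,\eta)\bigr).
\]
Each term on the right contains $\Delta$ or $D_\eta\Delta$ as a linear factor. Now (2) follows by induction on the number of $T$-derivatives.
\end{proof}

The next notion is modelled on \cite[Chapter 25]{FOOO2}.

\begin{definition}
A smooth map $g(e,\lambda)$ on an open subset of $E\times[0,\infty)^k$ is \emph{admissible} if, for all $i$ and $m$, each point with $\lambda_i=0$ has a neighborhood on which $D^m\partial_{\lambda_i}g=O(e^{-\kappa/\lambda_i})$ for some $\kappa>0$. For maps into a manifold, we require this in charts.
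\end{definition}

By the chain rule, a smooth function of admissible maps is admissible, and an admissible map may be substituted for the variable $e$. If $G(u,e,\lambda)$ is admissible and $D_uG$ is invertible, then an implicit function $u(e,\lambda)$ defined by $G=0$ is admissible, because $\partial_{\lambda_i}u=-(D_uG)^{-1}\partial_{\lambda_i}G$.

Finally, fix a constant $s$ and extend $\Delta(1/\lambda-s,\zeta)$ by zero to $\lambda\le0$. By Lemma \ref{lem_passage}(2), each of its derivatives is locally $O(e^{-\kappa/\lambda})$ as $\lambda\downarrow0$. So it is smooth and admissible for small $\lambda$.

\section{Proof of Theorem \ref{thm_smooth}}\label{sec_smooth}
Fix $\Gamma=(\gamma_0,\dots,\gamma_k)\in\cM_I$, where $I=(S_0,\dots,S_{k+1})$, and fix marking levels $a_i$. Put $\lambda_i=1/\tau_i$. These functions are continuous near $\Gamma$, by the continuity of the flow on bounded time intervals.

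\begin{proposition}\label{prop_chart}
There is a smooth map $\varpi$ from a neighborhood of $(\Gamma(a_0),\dots,\Gamma(a_k))$ in $M^{k+1}$ to a Hilbert space $E$ with the following property. If $e=\varpi(e_{a_0},\dots,e_{a_k})$, then $(e,\lambda_1,\dots,\lambda_k)$ is a homeomorphism from a neighborhood of $\Gamma$ onto an open subset of $E\times[0,\infty)^k$. In these coordinates the maps $e_{a_i}$ and $\ev_\pm$ are admissible. A point of the neighborhood breaks exactly at those $S_i$ for which $\lambda_i=0$.
\end{proposition}
\begin{proof}
Choose boxes $B_0,\dots,B_{k+1}$ at the successive critical points of $\Gamma$, including its ends. Let $\Delta_i$ be the map of Lemma \ref{lem_passage} for $B_i$. Choose $s$ so large that, for all $i$, the backward orbit of $\phi_{-s}(\Gamma(a_i))$ and the forward orbit of $\phi_s(\Gamma(a_i))$ lie in the concentric boxes of half the size in $B_i$ and $B_{i+1}$ respectively.

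Let $\Sigma_i$ be a small neighborhood of $\Gamma(a_i)$ in $f^{-1}(a_i)$. For $w_i\in\Sigma_i$, denote the coordinates of $\phi_{-s}(w_i)$ in $B_i$ by $(x_i^-,y_i^-,c_i^-)$, and those of $\phi_s(w_i)$ in $B_{i+1}$ by $(x_i^+,y_i^+,c_i^+)$. Consider the following equations for $w=(w_0,\dots,w_k)$ and small $\lambda\in[0,\infty)^k$:
\begin{equation}\label{system}
\begin{gathered}
x_0^-=0,\qquad y_k^+=0,\\
(x_i^-,\;y_{i-1}^+,\;c_i^--c_{i-1}^+)=\Delta_i(1/\lambda_i-2s,\;x_{i-1}^+,\;y_i^-,\;c_{i-1}^+)\qquad(1\le i\le k).
\end{gathered}
\end{equation}
The right side is zero when $\lambda_i=0$.

A solution determines a broken trajectory through the points $w_i$ with $\tau_i=1/\lambda_i$. Indeed, if $\lambda_i>0$, the segment of Lemma \ref{lem_passage} joins $\phi_s(w_{i-1})$ to $\phi_{-s}(w_i)$. If $\lambda_i=0$, the forward orbit of the first point and the backward orbit of the second converge to the same point of $S_i$. The first two equations provide the ends. This broken trajectory depends continuously on the solution, by Lemma \ref{lem_passage}(1), (\ref{decay}) and the continuity of the flow.

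Conversely, let $\Gamma'$ be close to $\Gamma$, and put $w_i=\Gamma'(a_i)$. The part of $\Gamma'$ between $\phi_s(w_{i-1})$ and $\phi_{-s}(w_i)$ lies in $B_i$, and its two ends lie in $B_0$ and $B_{k+1}$. All critical points of $B_i$ have the same value of $f$. So $\Gamma'$ breaks at most once in $B_i$ for $1\le i\le k$, and it breaks nowhere else. If it does not break in $B_i$, the $i$th equation holds by uniqueness in Lemma \ref{lem_passage}. If it does, the equation holds by the description of half orbits after (\ref{decay}), which also gives the two end equations. We have thus identified a neighborhood of $\Gamma$ homeomorphically with a neighborhood in the solution set of (\ref{system}).

At $\lambda=0$ the system reads
\[
(x_i^-,y_i^+)=0\quad(0\le i\le k),\qquad c_i^--c_{i-1}^+=0\quad(1\le i\le k).
\]
By (T1), and since $\Sigma_i$ is transverse to the flow, $(x_i^-,y_i^+)$ is a submersion on $\Sigma_i$ at $\Gamma(a_i)$. Its zero set is an open subset of $\cM(S_i,S_{i+1})$, on which $c_i^\pm$ represent $\ev_\pm$. By (T2), the remaining equations are submersive on the product of these zero sets. Hence the derivative of (\ref{system}) with respect to $w$ is surjective at $\Gamma$.

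Let $E$ be its kernel. Let $\varpi$ be the orthogonal projection onto $E$ in a chart of $\prod\Sigma_i$, extended smoothly to a neighborhood in $M^{k+1}$. The system is admissible. By the implicit function theorem, its solutions near $\Gamma$ form the graph of an admissible map $w=w(e,\lambda)$. Finally, $\ev_-=c_0^-$ and $\ev_+=c_k^+$ are smooth functions of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Let $\Gamma'$ lie in a chart $(e,\lambda)$ of Proposition \ref{prop_chart}. Every component of $\Gamma'$ contains one of the points $\Gamma'(a_i)$. Suppose $\Gamma'(b)$ is a noncritical point on the same component as $\Gamma'(a_i)$. The flow is transverse to the level sets at these points. So, near $\Gamma'$, both $e_b$ and the signed flow time from level $a_i$ to level $b$ are smooth functions of $e_{a_i}$. In particular they are admissible.

Let $(e',\lambda')$ be a second chart containing $\Gamma'$, with levels $a_j'$ and times $\tau_j'$. By the above, $e'$ is admissible in the first chart. If $\tau'_j(\Gamma')$ is finite, then $\tau_j'$ is admissible near $\Gamma'$, being a smooth function of $e_{a'_{j-1}}$.

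Otherwise $\Gamma'$ breaks exactly once between the levels $a'_{j-1}$ and $a'_j$. This break lies between $a_{i-1}$ and $a_i$ for a unique $i$. Then $\Gamma'(a_{i-1})$ and $\Gamma'(a'_{j-1})$ lie on the component before the break, while $\Gamma'(a_i)$ and $\Gamma'(a'_j)$ lie on the component after it. Hence, near $\Gamma'$,
\begin{equation}\label{transition}
\tau_j'=\tau_i+g,\qquad\lambda_j'=\frac{\lambda_i}{1+\lambda_ig},
\end{equation}
with $g$ admissible. Thus all transition maps are smooth.

In the chart at $\Gamma$, the map (\ref{embedding}) is $(e,\lambda)\mapsto(w(e,\lambda),\lambda)$. It parametrizes a graph, so it is an embedding. This property clearly determines the smooth structure. We have also proved (2).

In the same chart, $F_{S_i}=\{\lambda_i=0\}$, and no other $F_U$ appears. The set $\{\lambda=0\}$ is an open subset of $\cM_I$, cut out by its natural equations. This proves (1), and shows that each $F_U$ is a closed face.

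For (3), put $\lambda_i=0$ in (\ref{system}). The system splits into the systems for $(\gamma_0,\dots,\gamma_{i-1})$ and for $(\gamma_i,\dots,\gamma_k)$, together with the equation $c_{i-1}^+=c_i^-$, which says $\ev_+=\ev_-$. The whole system is submersive in $w$. Hence the last equation is submersive along the stratum of the product of the two solution sets. So the fiber product is a manifold with corners, and locally it is the same submanifold of $\prod\Sigma_j\times[0,\infty)^{k-1}$ as the face. Concatenation is a bijection onto the face, so it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gluing}, assuming Theorem \ref{thm_collar}]
Let $\Omega$ be the critical set and $N(p,q)=\oM(p,q)$. The chart at a once broken trajectory contains unbroken ones, so $\succ$ is transitive. It is a strict partial order because $f$ decreases along trajectories. Conditions (1) and (2) of Assumption \ref{assumption} follow from Proposition \ref{prop_chart}, Theorem \ref{thm_smooth} and the definition of broken trajectories.

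It remains to find the antichains. Take a box at $r\in\Omega$, so small that $f(r)-f(0,y)\ge\kappa|y|^2$ for some $\kappa>0$. Every trajectory starting at $r$ passes through a point $(0,y)$ with $|y|=\rho$. Hence $r\succ s$ implies $f(s)<f(r)-\kappa\rho^2$. Choose a rational number $\alpha(r)$ strictly between $f(r)-\kappa\rho^2$ and $f(r)$. Then $r\succ s$ implies $\alpha(s)<f(s)<\alpha(r)$. The fibers of $\alpha$ are countably many antichains, and Theorem \ref{thm_collar} applies.
\end{proof}

\section{Face Structures}\label{sec_faces}
In this section and the next we work under Assumption \ref{assumption}. For $z\in N$, let $\Br(z)=\{r\mid z\in F_r\}$. Its cardinality is the depth of $z$. If $x$ and $y$ meet at $r$, then $\Br(x\cdot y)=\Br(x)\cup\{r\}\cup\Br(y)$. We write $\gl0$ for the product, whether or not a collar of the relevant rank has been chosen.

\begin{lemma}\label{lem_break}
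Suppose a collar of rank $j$ is given.

(1). If $(x,y)$ has rank $j$ and $\mu>0$, then $\Br(x\gl\mu y)=\Br(x)\cup\Br(y)$.

(2). Let $(x,y)$ have rank $m\ne j$. Suppose that $\nu=0$, or that $\gl\nu$ is defined by a collar of rank $m$ commuting with the given one. Then $x\gl\nu y\in K_j$ if and only if $x\in K_j$ or $y\in K_j$, and these two cases exclude each other. If $y=y_1\gl\mu y_2\in K_j$, then $x\gl\nu y=(x\gl\nu y_1)\gl\mu y_2$, and symmetrically for $x$.
\end{lemma}
\begin{proof}
In (1), the right side is contained in the left by (C2). The two sides have the same cardinality because an open embedding preserves depth.

In (2), the formula and the ``if'' part follow from (C2) or from commutation. The cases exclude each other since $A_j$ is an antichain. If the collars commute, the ``only if'' part follows from the description of $K_m\cap K_j$ and the injectivity of the collar of rank $m$. Finally, suppose $x\cdot y=u\gl\mu v\in K_j$. By (1), the element at which $x$ and $y$ meet lies in $\Br(u)$ or $\Br(v)$. Factor $u$ or $v$ there. Then (C2) and the injectivity of the product show that $y$ or $x$ lies in $K_j$.
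\end{proof}

Now fix $n$. Call $N(p,q)$ and its points \emph{active} if $p\succ r\succ q$ for some $r\in A_n$. At most one member of any pair is active, since $A_n$ is an antichain. If $N(p,q)$ is inactive, so are the factors of its faces.

Let $\mathcal E$ be either $TN$ or $N\times\R$. For a pair $(x,y)$ and vectors $v\in\mathcal E_x$ and $w\in\mathcal E_y$, define $v\oplus w\in\mathcal E_{x\cdot y}$ as follows. In the first case it is the image of $(v,w)$ under the differential of the product. In the second case it is $v+w$. A section $v$ is \emph{additive} if it vanishes at inactive points and
\begin{equation}\label{additive}
v(x\cdot y)=v(x)\oplus v(y)
\end{equation}
for all pairs of rank different from $n$.

\begin{lemma}\label{lem_additive}
Let $\cO\subseteq\mathcal E$ be an open set with nonempty convex fibers, containing the zero vectors at inactive points. Suppose that $v\oplus w\in\cO_{x\cdot y}$ whenever $(x,y)$ has rank different from $n$, $v\in\cO_x$, $w\in\cO_y$, and those of $v,w$ which lie over inactive points are zero. Then there is a smooth additive section with values in $\cO$.
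\end{lemma}
\begin{proof}
Put $\Omega_m=A_1\cup\dots\cup A_m$. For each $m$ we construct a section $v_m$ with values in $\cO$ over those $N(p,q)$ with $p,q\in\Omega_m$. It will vanish at inactive points and satisfy (\ref{additive}) for pairs meeting in $\Omega_m-A_n$. We use induction on $m$ and, for fixed $m$, on the greatest length of a chain in $\Omega_m$ from $p$ to $q$. Such a chain has at most $m$ elements. Fix a metric on each $N(p,q)$.

If $N(p,q)$ is inactive, put $v_m=0$. Otherwise, (\ref{additive}) prescribes $v_m$ on the faces $F_s$ with $s\in\Omega_m-A_n$. The prescribed values lie in $\cO$. They agree on the intersections of these faces, by Assumption \ref{assumption}(2), associativity and induction. Denote them by $v'$.

Near a point of these faces, trivialize $\mathcal E$ and choose a chart in which the faces are $\{\lambda_1=0\},\dots,\{\lambda_d=0\}$. Let $\pi_J$ replace the coordinates $\lambda_i$, $i\in J$, by zero. Then
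\[
\sum_{\emptyset\ne J\subseteq\{1,\dots,d\}}(-1)^{|J|-1}\,v'\circ\pi_J
\]
is a smooth local extension of $v'$. It has values in $\cO$ near the point, since $\cO$ is open. Away from the faces, take any local sections of $\cO$. A partition of unity gives an extension $\tilde v$ of $v'$ to $N(p,q)$ with values in $\cO$.

If $p$ or $q$ is not in $\Omega_{m-1}$, put $v_m=\tilde v$. Otherwise, let $C_m$ be the closure of the set of points on these faces where $v'\ne v_{m-1}$. Choose a smooth function $\varphi_m$ with values in $[0,1]$ which equals $1$ on $C_m$ and vanishes outside the $1/m$-neighborhood of $C_m$. Put
\[
v_m=(1-\varphi_m)v_{m-1}+\varphi_m\tilde v .
\]
This section also extends $v'$ and has values in $\cO$.

We claim that each $z\in N$ has a neighborhood on which $v_m$ is independent of $m$ for large $m$. We argue by induction on the cardinality of $\Br(z)$. For each $s\in\Br(z)$, factor $z=x\cdot y$ at $s$. The claim holds for $x$ and $y$. Choose an open neighborhood $W$ of $z$ which meets only the faces through $z$, and such that each $W\cap F_s$ lies in the product of the neighborhoods obtained for $x$ and $y$. For large $m$, all $s\in\Br(z)-A_n$ and all $x'\cdot y'\in W\cap F_s$, we have
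\[
v_m(x')\oplus v_m(y')=v_{m-1}(x')\oplus v_{m-1}(y')=v_{m-1}(x'\cdot y').
\]
So $C_m\cap W=\emptyset$ for large $m$, and $\varphi_m$ eventually vanishes on a fixed ball around $z$. This proves the claim. The limit of the $v_m$ is the required section.
\end{proof}

\section{Proof of Theorems \ref{thm_collar} and \ref{thm_unique}}\label{sec_collar}
\begin{proof}[Proof of Theorem \ref{thm_collar}]
We construct the collars one rank at a time. Suppose that pairwise commuting collars of ranks $1,\dots,n-1$ and length $\ell>1$ are given. (For $n=1$, take $\ell=2$.) Choose $1<\ell''<\ell'<\ell$. We shall construct a collar of rank $n$ and length $\ell''$ which commutes with the given collars, shortened to length $\ell''$. This suffices: all lengths remain greater than $1$, and the restriction of a collar to length $1$ is never changed afterwards.

\medskip
\textit{(1). An inward vector field.}

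Over $z\in F_n$, let $\cO_z$ be the open half space of vectors pointing inward across $F_n$. Elsewhere let $\cO_z=T_zN$. Since $F_n$ is closed, $\cO$ is open. For a pair of rank different from $n$, we have $x\cdot y\in F_n$ if and only if $x$ or $y$ lies in $F_n$, and the product preserves inward vectors. So Lemma \ref{lem_additive} gives an additive vector field $V$ which is inward along $F_n$. By additivity, $V$ is tangent to all other faces.

\medskip
\textit{(2). Compatibility with the earlier collars.}

Let $m\neq n$, and suppose that $\nu=0$, or that $m<n$ and $\nu\le\ell'$. We call $(m,\nu)$ an \emph{operation}. It defines a closed embedding $\gl\nu$ of the manifold of pairs of rank $m$ in $N$. Say that $V$ is \emph{compatible} with $(m,\nu)$ if
\[
V(x\gl\nu y)=d(\gl\nu)(V(x),V(y))
\]
for all pairs of rank $m$. At present this holds for $\nu=0$. We modify $V$ so that it holds for all operations.

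Choose a smooth nonincreasing function $\chi:[0,\ell)\to[0,1]$ with compact support, equal to $1$ on $[0,\ell']$. For $j<n$, define a vector field $V^j$ on $K_j$ by
\[
V^j(x\gl\mu y)=d(\gl\mu)(V(x),V(y)),
\]
and put
\[
V'=(1-\chi(\mu))V+\chi(\mu)V^j\ \text{ on }K_j,\qquad V'=V\ \text{ elsewhere}.
\]
By (C1), $V'$ is smooth. It vanishes at inactive points. It is inward along $F_n$, because $V^j$ is so by Lemma \ref{lem_break}(1). The members of a pair of rank $j$ are not in $K_j$, so $V'=V$ at both of them. Hence $V'$ is compatible with $(j,\nu)$ for all $\nu\le\ell'$.

Suppose $V$ is compatible with an operation $(m,\nu)$, where $m\ne j$. We check that $V'$ is too. Let $z=x\gl\nu y$. If $z\notin K_j$, then $V'=V$ at $x$, $y$ and $z$ by Lemma \ref{lem_break}(2). Otherwise we may assume by symmetry that $x\notin K_j$ and $y=y_1\gl\mu y_2\in K_j$. Then $z=(x\gl\nu y_1)\gl\mu y_2$. Differentiating this identity, we obtain
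\begin{align*}
V^j(z)&=d(\gl\mu)\bigl(d(\gl\nu)(V(x),V(y_1)),\,V(y_2)\bigr)\\
&=d(\gl\nu)\bigl(V(x),V^j(y)\bigr).
\end{align*}
The points $y$ and $z$ have the same collar coordinate $\mu$. So $V'(z)=d(\gl\nu)(V'(x),V'(y))$, as required.

Replace $V$ by $V'$ for $j=1,\dots,n-1$ in turn. The resulting field, still denoted by $V$, is compatible with all operations.

\medskip
\textit{(3). The flow.}

Let $\Phi_t$ be the local flow of $V$. The field is inward along $F_n$ and tangent to the other faces. So an integral curve can be continued for a short time forward from any point, and backward from any point outside $F_n$. It can meet $F_n$ only at its initial point. It follows that $(z,t)\mapsto\Phi_t(z)$ is an injective local diffeomorphism on its domain, which is an open subset of $F_n\times[0,\infty)$. Let $O\subseteq N$ be its open image.

For each operation, we have:
\begin{itemize}
\item[($*$)] the map $\gl\nu$ takes maximal integral curves of $(V,V)$ to maximal integral curves of $V$, with the same intervals of definition.
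\end{itemize}
Indeed, the set of times at which an integral curve lies in the image of $\gl\nu$ is closed, because the image is closed. It is open in the interval of definition, by local existence for $(V,V)$ and uniqueness for $V$. Note that at most one member of a pair moves, since $V$ vanishes at inactive points. In particular, $x\gl\nu y\in O$ if and only if $x\in O$ or $y\in O$.

The flow may be incomplete, and the set swept out in a bounded time need not be closed. We deal with both problems by rescaling time.

Apply Lemma \ref{lem_additive} to $N\times\R$, with fibers $(1,\infty)$ over $F_n$, $(-\infty,1)$ over $N-O$, and $\R$ elsewhere. The hypothesis holds because one member of each pair is inactive. We obtain an additive function $h$ such that
\[
F_n\subseteq\{h>1\}\subseteq\{h\ge1\}\subseteq O .
\]
For $z\in F_n$, let $t(z)\in(0,\infty]$ be the supremum of all $t$ such that the orbit of $z$ exists and stays in $\{h>1\}$ during $[0,t]$. This function is lower semicontinuous. By ($*$) and additivity, $t(x\cdot y)=t(x)$ if $x\in F_n$, and $t(x\cdot y)=t(y)$ if $y\in F_n$.

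Apply Lemma \ref{lem_additive} again, with fibers $(0,t(z)/\ell')$ over $F_n$ and $\R$ elsewhere. We obtain an additive function $\epsilon_0$ with $0<\ell'\epsilon_0<t$ on $F_n$. The set
\[
\mathcal R=\{\Phi_t(z)\mid z\in F_n,\ 0\le t\le\ell'\epsilon_0(z)\}
\]
is closed in $O$. It is contained in $\{h\ge1\}$, which is a closed subset of $N$ inside $O$. Hence $\mathcal R$ is closed in $N$.

\medskip
\textit{(4). An invariant time scale.}

Choose a smooth map $\beta:[0,\ell)\to[0,\ell)$ which vanishes on $[0,\ell'']$, preserves $[0,\ell']$, and is the identity on $[\ell',\ell)$. For $j<n$, define $\theta_j:N\to N$ by
\[
\theta_j(x\gl\mu y)=x\gl{\beta(\mu)}y\ \text{ on }K_j,\qquad\theta_j=\mathrm{id}\ \text{ elsewhere}.
\]
It is smooth by (C1), and $\theta_j^{-1}(F_n)=F_n$ by Lemma \ref{lem_break}(1). It takes maximal integral curves of $V$ to maximal integral curves, with the same intervals of definition. For curves in a slice $\mu\le\ell'$ of $K_j$ this follows from ($*$), and all other curves are fixed.

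By Lemma \ref{lem_break}(2), $\theta_j(x\gl\nu y)=\theta_j(x)\gl\nu\theta_j(y)$ for each operation $(m,\nu)$ with $m\ne j$. If $m=j$ and $\nu\le\ell''$, then $\theta_j(x\gl\nu y)=x\cdot y=\theta_j(x)\cdot\theta_j(y)$. So $\theta=\theta_1\circ\dots\circ\theta_{n-1}$ satisfies
\[
\theta(x\gl\nu y)=\theta(x)\cdot\theta(y)
\]
for every operation with $\nu\le\ell''$. Put $\epsilon=\epsilon_0\circ\theta$, which is positive on $F_n$. For these operations, the additivity of $\epsilon_0$ gives
\begin{equation}\label{scale}
\epsilon(x\gl\nu y)=\epsilon(x)\ \text{ if }x\in F_n,\qquad\epsilon(x\gl\nu y)=\epsilon(y)\ \text{ if }y\in F_n .
\end{equation}
The properties of $\theta$ also show that the orbit of $z\in F_n$ exists up to time $\ell'\epsilon(z)$, and that
\begin{equation}\label{closed}
\{\Phi_t(z)\mid z\in F_n,\ 0\le t\le\ell'\epsilon(z)\}=\theta^{-1}(\mathcal R).
\end{equation}
This set is closed.

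\medskip
\textit{(5). The new collar.}

For a pair $(u,v)$ of rank $n$ and $\lambda\in[0,\ell'')$, define
\[
u\gl\lambda v=\Phi_{\lambda\epsilon(u\cdot v)}(u\cdot v).
\]
This is an open embedding by (3), and it satisfies (C1) by (\ref{closed}).

Let $(m,\nu)$ be an operation with $\nu<\ell''$, and let $(v,y)$ have rank $m$. We have $u\cdot(v\gl\nu y)=(u\cdot v)\gl\nu y$, and $y$ is inactive. By ($*$) and (\ref{scale}),
\[
u\gl\lambda(v\gl\nu y)=\Phi_{\lambda\epsilon(u\cdot v)}\bigl((u\cdot v)\gl\nu y\bigr)=(u\gl\lambda v)\gl\nu y .
\]
The mirror identity is proved in the same way. For $\nu=0$ these identities give (C2). For $m<n$ they give the identities required for commutation.

Finally, suppose that $x\gl\nu y\in K_m\cap K_n$, where $m<n$ and $\nu<\ell''$. By ($*$), the backward orbit of this point reaches $F_n$ at a point $x_0\gl\nu y$ with $x_0\in F_n$, or at a point $x\gl\nu y_0$ with $y_0\in F_n$. By (\ref{scale}), $x$ or $y$ lies in $K_n$. So the point has the form required in Definition \ref{def_collar}. This completes the induction.
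\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unique}]
We carry out the preceding construction on $N\times Y$. Pairs are formed over the same point of $Y$, and vector fields are tangent to the fibers $N$. We start with the length of the given family, and add to the inductive hypothesis that the collars agree with the given ones over $\partial Y$.

In Lemma \ref{lem_additive} we may prescribe over $\partial Y$ any additive section with values in $\cO$. To see this, add $N(p,q)\times\partial Y$ to the faces on which $v_m$ is prescribed. The values there agree with the other prescribed values by additivity. They do not depend on $m$, so they add no points at which $v'\ne v_{m-1}$, and the proof is unchanged.

Let $\lambda$ be the coordinate of the given collar of rank $n$ over $\partial Y$. In the three applications of the lemma, prescribe
\[
V=\chi(\lambda)\frac{\partial}{\partial\lambda},\qquad h=2\chi(\lambda),\qquad\epsilon_0=\chi(\lambda),
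\]
each extended by zero outside that collar. These sections are smooth by (C1). They are additive by Lemma \ref{lem_break}(2), which also shows that $V$ is compatible with every operation. So step (2) does not change $V$ over $\partial Y$.

Over $\partial Y$ we have $O=\{\chi(\lambda)>0\}$ and $t>\ell'$. Hence the prescribed $h$ and $\epsilon_0$ satisfy the inequalities of step (3). Moreover $\epsilon=1$ on $F_n\times\partial Y$, and $V=\partial/\partial\lambda$ for $\lambda\le\ell'$. So the new collar agrees with the given one over $\partial Y$.
\end{proof}

\section{A Byproduct}\label{sec_byproduct}
Joyce \cite{joyce} introduced manifolds with analytic corners, or a-corners. In \cite[Section 6.2.2]{joyce} he proposed them as the natural setting for Morse-Bott moduli spaces with a general metric. Our charts provide such a structure.

We recall what has to be checked \cite[Section 3]{joyce}. In coordinates $(e,t)\in\R^d\times[0,\infty)^k$, the \emph{b-derivatives} are $\partial/\partial e_l$ and $t_i\,\partial/\partial t_i$. A continuous function is \emph{a-smooth} if all its iterated b-derivatives exist and are continuous, and each one involving $t_i\,\partial/\partial t_i$ is locally $O(t_i^\kappa)$ for some $\kappa>0$. An atlas defines a-corners if its transition maps have the following local form: the new coordinates $e'$ are a-smooth, and each $t'_j$ is a positive a-smooth function or $t_i$ times such a function.

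\begin{proposition}
Suppose $M$ is a closed Riemannian manifold, $f$ is Morse-Bott and $X$ satisfies transversality. Then the charts $(e,e^{-\tau_1},\dots,e^{-\tau_k})$ make $\oM(S,S')$ a compact manifold with a-corners, independently of all choices. The maps $\ev_\pm$ are a-smooth, and concatenation identifies $\oM(S,U)\times_U\oM(U,S')$ with $F_U$ as manifolds with a-corners.
\end{proposition}
\begin{proof}
Put $t_i=\exp(-1/\lambda_i)$, so that $t_i\,\partial/\partial t_i=\lambda_i^2\,\partial/\partial\lambda_i$. The iterated b-derivatives of an admissible function are smooth in $(e,\lambda)$, hence continuous in $(e,t)$. The b-derivatives commute, so those involving $t_i\,\partial/\partial t_i$ are locally $O(\exp(-\kappa/\lambda_i))=O(t_i^\kappa)$. Thus admissible functions are a-smooth. In particular, so are $\ev_\pm$.

In Section \ref{sec_smooth} we showed that, in any transition, $e'$ and the finite times $\tau'_j$ are admissible. For the other times, (\ref{transition}) gives $t_j'=t_i\exp(-g)$ with $g$ admissible. So the transitions have the required form.

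Finally, the equation $\ev_+=\ev_-$ is admissible and submersive along the strata. The implicit function theorem therefore gives charts on the fiber product in which the maps $e_{a_j}$ are admissible and the times $\tau_j$ are those of the two factors. These are charts for the same solution set of (\ref{system}) as the face, with the same times. So concatenation and its inverse are a-smooth.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB}D. Austin and P. Braam, Morse-Bott theory and equivariant cohomology, The Floer Memorial Volume, 123--183, Progr. Math., {\bf 133}, Birkh\"auser, 1995.
\bibitem{BH}D. Burghelea and S. Haller, On the topology and analysis of a closed one form (Novikov's theory revisited), Monogr. Enseign. Math., {\bf 38} (2001), 133--175.
\bibitem{CJS}R. Cohen, J. Jones and G. Segal, Morse theory and classifying spaces, preprint, 1995.
\bibitem{deng}B. Deng, The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation, J. Differential Equations, {\bf 79} (1989), 189--231.
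\bibitem{fenichel}N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations, {\bf 31} (1979), 53--98.
\bibitem{floer}A. Floer, Morse theory for Lagrangian intersections, J. Differential Geom., {\bf 28} (1988), 513--547.
\bibitem{FOOO1}K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves, arXiv:1603.07026.
\bibitem{FOOO2}K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Kuranishi Structures and Virtual Fundamental Chains, Springer, 2020.
\bibitem{janich}K. J\"anich, On the classification of $O(n)$-manifolds, Math. Ann., {\bf 176} (1968), 53--76.
\bibitem{joyce}D. Joyce, Manifolds with analytic corners, arXiv:1605.05913.
\bibitem{KM}P. Kronheimer and T. Mrowka, Monopoles and Three-Manifolds, Cambridge University Press, 2007.
\bibitem{large}T. Large, Spectral Fukaya categories for Liouville manifolds, Ph.D. thesis, MIT, 2021.
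\bibitem{latour}F. Latour, Existence de $1$-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham, Publ. Math. IH\'ES, {\bf 80} (1994), 135--194.
\bibitem{PS1}N. Porcelli and I. Smith, Bordism of flow modules and exact Lagrangians, arXiv:2401.11766.
\bibitem{PS2}N. Porcelli and I. Smith, Spectral Floer theory and tangential structures, arXiv:2411.03257.
\bibitem{qin1}L. Qin, On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds, J. Topol. Anal., {\bf 2} (2010), 469--526.
\bibitem{qin2}L. Qin, An application of topological equivalence to Morse theory, arXiv:1102.2838.
\bibitem{qin}L. Qin, On the associativity of gluing, arXiv:1107.5527.
\bibitem{shilnikov}L. P. Shilnikov, On a Poincar\'e-Birkhoff problem, Math. USSR-Sb., {\bf 3} (1967), 353--371.
\bibitem{torunczyk}H. Toru\'nczyk, Smooth partitions of unity on some non-separable Banach spaces, Studia Math., {\bf 46} (1973), 43--51.
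\bibitem{wehrheim}K. Wehrheim, Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing, Geom. Topol. Monogr., {\bf 18} (2012), 369--450.
\bibitem{zhou}Z. Zhou, Morse-Bott cohomology from homological perturbation theory, arXiv:1902.06587.
\end{thebibliography}
\end{document}
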